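\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wP}{\widetilde P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newenvironment{proof}{\par\noindent{\em Proof:}}{\hfill$\Box$\medskip}

\title{Rational invariant tori, iterated commutators, and spectra for non-selfadjoint operators in dimension 2}
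\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hitrik and Sj\"ostrand on small non-selfadjoint perturbations of completely integrable semiclassical operators in dimension 2, in a spectral window to which both Diophantine and rational tori contribute. The weighted spaces of the original proof are replaced by one conjugation on $L^2$, controlled by bounds on iterated commutators. The strength of the perturbation may be anywhere between $h$ and $h^{2/3+\delta}$, and the Diophantine eigenvalues are located modulo $\cO(h^\infty)$.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

This paper concerns operators $P_0+i\eps Q$ in dimension 2, where $P_0$ is selfadjoint and has a completely integrable classical flow. Hitrik, Sj\"ostrand and V\~u Ng\d{o}c~\cite{HiSjVu} showed that the eigenvalues near $i\eps F_0$ obey a Bohr--Sommerfeld rule when $F_0$ occurs as a long time average of the perturbation only on finitely many Diophantine tori. Hitrik and Sj\"ostrand~\cite{HiSj08} then allowed rational tori at the same level. They proved that the Bohr--Sommerfeld eigenvalues survive and that at most $\cO(\eps^{3/2}/h^2)$ others appear. Their later papers~\cite{HiSj12,HiSj18} treat Weyl laws and the edges of the spectral band, and we know of no second proof of this theorem.

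The argument of~\cite{HiSj08} constructs two successive normal forms near the rational torus by means of complex Fourier integral operators. It realizes them on a second microlocal Bargmann space, glues that space to the one built in~\cite{HiSjVu}, and deforms the result three more times to estimate the tunnel effect. Here we stay in $L^2$ and conjugate the operator once, by the exponential of an explicit bounded operator. No FBI transform, complex deformation of phase space, or rational normal form is needed, and the tunnel effect comes from a single estimate. We use no result of~\cite{HiSj08} or~\cite{HiSjVu}. The main outside tools are the $C^\infty$ semiclassical calculus and Cartan's theorems on real analytic functions.

Several ideas are borrowed. The scale $\sqrt\eps$, the use of reference operators, and the balance between tunneling and an exponential resolvent bound come from~\cite{HiSj08}. The gluing of local and averaged weights, and the Birkhoff normal form at a Diophantine torus, follow~\cite{HiSjVu}. Averaging by conjugation appears in~\cite{Sj00}, and counting by auxiliary finite rank perturbations goes back to Markus and Matsaev~\cite{Ma}. Our norms are those of Nelson's analytic vectors~\cite{Ne} (see~\cite{CM} for their use with pseudodifferential operators), combined with Ovsyannikov's shrinking of the radius~\cite{Ov}. Convergent Lie series of analytic operators are used in~\cite{BGP}, and for non-selfadjoint problems by Arnaiz and Rivi\`ere~\cite{AR}. The decay estimate is of Combes--Thomas type~\cite{CT}. What seems to be new is the use of an exact resolvent as the singular factor of the weight.

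\subsection{Assumptions on the operator}

We work in the setting of~\cite{HiSj08}. The manifold $M$ is either $\R^2$ or a compact connected real analytic Riemannian surface.

If $M=\R^2$, then $P_\eps$ is the $h$--Weyl quantization of a symbol $P\sim\sum h^jp_{j,\eps}$. The expansion holds, with smooth dependence on $\eps$ near $0$, among the functions that are holomorphic and $\cO(m(\Re(x,\xi)))$ in a tube around $\R^4$. Here $m\geq1$ is an order function. We require $|p_{0,\eps}|\geq m/C$ outside a compact set, and the domain is the associated Sobolev space $H(m)$.

If $M$ is compact, then $P_\eps=\sum_{|\alpha|\leq m}a_{\alpha,\eps}(x;h)(hD_x)^\alpha$ in analytic charts. The coefficients are smooth in $\eps$ and have expansions in powers of $h$, as bounded holomorphic functions of $x$. The semiclassical principal symbol satisfies $|p_{0,\eps}|\geq\av\xi^m/C$ for large $\xi$, and the domain is the semiclassical Sobolev space of order $m$.

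In both cases $P_0$ is formally selfadjoint and $p_{0,\eps}=p+i\eps q+\cO(\eps^2)$, with $q$ real. The energy surface $p^{-1}(0)\subset T^*M$ is connected and $dp$ does not vanish on it.

\subsection{Assumptions on the classical flow}

The Hamilton field $H_p$ has a real analytic first integral, independent of $p$ almost everywhere. The components of its level sets in $p^{-1}(0)$ are called leaves. We assume that they form a finite connected graph $J$, whose vertices are the singular leaves and whose edges are families of Liouville tori. We also assume that each neighborhood of a leaf $\Lambda$ contains all the leaves that are sufficiently close to $\Lambda$ in $J$.

Near a regular leaf there are analytic action-angle coordinates $(x,\xi)\in T^*\T^2$, in which the leaf is $\{\xi=0\}$ and $p=p(\xi)$. The rotation number is $\omega=[p'_{\xi_1}:p'_{\xi_2}]$, and $\av q$ is the mean of $q$ in $x$. For any leaf $\Lambda$, put
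\[
\av q_T=\frac1T\int_{-T/2}^{T/2}q\circ\exp(tH_p)\,dt,\qquad
Q_\infty(\Lambda)=\Bigl[\lim_{T\to\infty}\inf_\Lambda\av q_T,\ \lim_{T\to\infty}\sup_\Lambda\av q_T\Bigr].
\]

\subsection{Statement of the main result}

Let $F_0\in\R$, and let $\Lambda_{1,d},\dots,\Lambda_{L,d}$ and $\Lambda_{1,r},\dots,\Lambda_{L',r}$ be regular leaves with the following properties. Differentials are taken along $J$.
\begin{itemize}
\item[(H1)] On $\Lambda_{j,d}$ we have $\av q=F_0$, $d\av q\neq0$, and $|p'(0)\cdot k|\geq|k|^{-C}/C$ for $0\neq k\in\mathbf Z^2$.
\item[(H2)] On $\Lambda_{j,r}$ the number $\omega$ is rational, $d\omega\neq0$, and $\av q\neq F_0$.
\item[(H3)] $F_0\notin Q_\infty(\Lambda)$ for every other leaf $\Lambda$.
\end{itemize}
Fix action-angle coordinates near $\Lambda_{j,d}$. Let $S_j\in\R^2$ and $k_j\in\mathbf Z^2$ be the actions and the Maslov indices of the two coordinate cycles, and put
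\[
\xi(j,k)=h\Bigl(k-\frac{k_j}4\Bigr)-\frac{S_j}{2\pi},\qquad k\in\mathbf Z^2.
\]
Only those $k$ for which $\xi(j,k)$ lies in a small fixed neighborhood of $0$ are considered. Eigenvalues are always repeated according to algebraic multiplicity.

\begin{theo}\label{main}
Assume {\rm(H1)--(H3)}, fix $0<\delta\leq1/6$, and let $h\leq\eps\leq h^{2/3+\delta}$. There are smooth functions
\[
P_j^{(\infty)}(\xi,\eps;h)\sim\sum_{\ell\geq0}h^\ell p^{(\infty)}_{j,\ell}(\xi,\eps),\qquad
p^{(\infty)}_{j,0}=p(\xi)+i\eps\av q(\xi)+\cO(\eps^2),
\]
defined near $(\xi,\eps)=0$ and real for $\eps=0$, and numbers
\[
z(j,k)=P_j^{(\infty)}(\xi(j,k),\eps;h)+\cO(h^\infty),\qquad 1\leq j\leq L,
\]
such that the following holds for $C$ large and $h$ small. The spectrum of $P_\eps$ in
\[
\mathcal R=\Bigl[-\frac\eps C,\frac\eps C\Bigr]+i\eps\Bigl[F_0-\frac{\eps^\delta}C,F_0+\frac{\eps^\delta}C\Bigr]
\]
is the union of two families $E_d$ and $E_r$. The first has one element $z(j,k)$ for each $(j,k)$ with $z(j,k)\in\mathcal R$. The second has $\cO(\eps^{3/2}/h^2)$ elements.
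\end{theo}

\noindent{\it Remark.} This contains Theorem 1.1 of~\cite{HiSj08}, where $\eps\gg h$ and the spectrum is matched with $E_d\cup E_r$ up to $\cO(h^{N_0})$. The bound on $\delta$ is harmless, since the statement gets stronger as $\delta$ decreases. The hypotheses of~\cite{HiSj08} that we have not listed are not needed. We do not treat the range $\eps<h$, mentioned there in a remark.

\medskip
Theorem 1.2 of~\cite{HiSj08} is obtained along the way.

\begin{theo}\label{second}
Assume {\rm(H2)} and {\rm(H3)} with $L=0$. If $h\leq\eps\leq\eps_0$, with $\eps_0$ small, then $P_\eps$ has $\cO(\eps^{3/2}/h^2)$ eigenvalues in the disc $|z-i\eps F_0|\leq\eps/C$, for $C$ large.
\end{theo}

After an outline in Section 2, we set up the commutator calculus in Section 3 and perform the conjugation in Section 4. Section 5 deals with the rational tori. Section 6 deals with the Diophantine ones and completes the proofs. The appendix records the consequences of Cartan's theorems that we use.

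\section{Outline of the proof}

Take $F_0=0$ and think of the model $p=\xi_2+\xi_1^2$. To first order, conjugation by $e^{\eps g^w/h}$ changes $q$ into $q-H_pg$. To turn $q$ into its torus average, the weight needs a pole, $g=b/\xi_1$. We replace $1/\xi_1$ by $\Re(Y-i\mu)^{-1}$, where $Y$ is a selfadjoint operator playing the part of $\xi_1$. A commutator with this resolvent costs $h/\mu^2$. The Lie series of the conjugation is therefore a power series in $\eps/\mu^2$, and for analytic operators it converges when $\mu$ is a large multiple of $\sqrt\eps$.

Outside the spectral subspace $|Y|\lesssim\mu$, the conjugated operator has imaginary part close to $\eps\gamma$, where $\gamma$ vanishes on the energy surface only at the Diophantine tori. The region $|Y|\lesssim\mu$, $|p|\lesssim\eps$ holds $\cO(\eps\mu/h^2)$ states, which explains the size of $E_r$.

In the actual construction $Y=W^2-1$, and the rational tori lie at $W=1$ or $W=-1$ according to the sign of $\av q$. All the absorbing terms in our reference operators are functions of $W$. They commute with $e^{\tau W/h}$, and this gives a tunneling bound $e^{-ch^{\delta-1}}$. That bound beats the resolvent growth $\exp(C\eps^{3/2}h^{-2}\log(1/h))$ of the rational region, and Rouch\'e's theorem concludes the proof.

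\section{An algebra of analytic operators}

\subsection{Tools from the $C^\infty$ theory}

Let $\Psi$ be the class of $h$--pseudodifferential operators of order $0$, with symbols in $S(1)$ or $S^0_{1,0}$ having expansions in powers of $h$. We use the standard calculus~\cite{DiSj,Zw}, including inverses of elliptic operators and the sharp G\aa rding inequality. The Weyl symbol $a_0+ha_1$ is defined modulo $h^2$, in coordinates that preserve the density. The principal and subprincipal symbols of $AB$ and of $\frac ih[A,B]$ are, respectively,
\begin{equation}\label{rules}
\bigl(a_0b_0,\ a_0b_1+a_1b_0+\tfrac1{2i}\{a_0,b_0\}\bigr),\qquad
\bigl(\{a_0,b_0\},\ \{a_0,b_1\}+\{a_1,b_0\}\bigr).
\end{equation}

We also use the classical quantization of action-angle coordinates near a regular leaf (\cite{CdV}, \cite[Theorem 2.4]{HiSj04}). Let $S$ and $k_0$ be the actions and Maslov indices. Let $L^2_\theta(\T^2)$ be the Floquet space spanned by the $e^{ix\cdot\xi/h}$ with $\xi\in h(\mathbf Z^2-k_0/4)-S/2\pi$. There is a Fourier integral operator $U=\cO(1):L^2(M)\to L^2_\theta(\T^2)$, with real phase and associated with the coordinate map, which is microlocally unitary near the torus and satisfies Egorov's theorem there to all orders. We cut it off to a small neighborhood of the torus.

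For a finite union $\mathcal T$ of regular leaves, with operators $U_j$, define
\begin{equation}\label{nT}
n_{\mathcal T}(u)^2=\sum_j\|\,|hD|\,U_ju\|^2+\Bigl\|\Bigl(1-\sum_jU_j^*U_j\Bigr)u\Bigr\|^2 .
\end{equation}
This is the quadratic form of an element of $\Psi$ whose principal symbol is comparable to $\min(1,\operatorname{dist}(\cdot,\mathcal T)^2)$.

\subsection{Norms defined by commutators}

Let $\partial_1,\dots,\partial_n$ be derivations given by commutators with fixed operators, and set
\[
\|A\|_s=\sum_{k\geq0}\frac{s^k}{k!}\sum_{j_1,\dots,j_k}\|\partial_{j_1}\cdots\partial_{j_k}A\|.
\]
A family of operators is called \emph{analytic} if $\|A\|_s=\cO(1)$ for some fixed $s>0$. Equivalently, its $k$-fold derivatives are bounded by $C^{k+1}k!$. Leibniz' rule and convexity in $s$ give
\begin{equation}\label{cauchy}
\|AA'\|_s\leq\|A\|_s\|A'\|_s,\qquad
\sum_j\|\partial_jA\|_s=\frac d{ds}\|A\|_s\leq\frac{\|A\|_{s'}}{s'-s},\quad s<s'.
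\end{equation}
We have also the following \emph{inversion rule}: if $A^{-1}=\cO(1)$ and all $\partial_jA$ are analytic, then $A^{-1}$ is analytic. Indeed, differentiating $AA^{-1}=1$ shows that the series $\|A^{-1}\|_s$ is majorized term by term by $\|A^{-1}\|\,(1+(\|A\|_s-\|A\|)\|A^{-1}\|_s)$, and $\|A\|_s-\|A\|=\cO(s)$. These facts hold equally for operators between different Hilbert spaces.

We say that a linear map $\cD$ on operators has \emph{size} $\theta$ if $\|\cD A\|_s\leq\theta\frac d{ds}\|A\|_s$ for all $A$ and all $s$ below a fixed bound. For example, a finite sum of maps $A\mapsto A'(\partial_jA)A''$, with $A'$ and $A''$ analytic, has size $\cO(1)$. Using (\ref{cauchy}) $k$ times, we find for maps of size $\theta$ that
\begin{equation}\label{ovs}
\|\cD_1\cdots\cD_kA\|_{s/2}\leq(2\theta k/s)^k\|A\|_s\leq(2e\theta/s)^kk!\,\|A\|_s .
\end{equation}

\subsection{Quantization and reduction to a bounded operator}

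If $M=\R^2$, let $X_1,\dots,X_n$ be $x_1,x_2,hD_1,hD_2$. If $M$ is compact, choose an analytic embedding $\iota$ of $M$ in a Euclidean unit ball~\cite{Gr}. Let the $X_j$ be the components $\iota_l$ together with the selfadjoint parts of $\frac hi\nabla\iota_l$. Denote by $\cA$ the algebra of the elements of $\Psi$ that are analytic for the derivations $h^{-1}[X_j,\cdot]$. We call $Z\in\cA$ \emph{tame} if $h^{-1}[Z,\cdot]$ has size $\cO(1)$.

The operators $P_\eps$ and $(P_\eps-P_0)/\eps$ are analytic as maps from their domain to $L^2$. On $\R^2$ this follows from Cauchy's inequalities, since the derivations just differentiate the Weyl symbol. On a compact $M$ the derivations preserve the order of a differential operator. In a chart they act on its coefficients as first order systems with bounded holomorphic coefficients. Cauchy's inequalities on $k$ nested domains then give the bound $C^{k+1}k!$. The same reasoning applies to the $X_j$.

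Compactify $T^*M$ to $\cX=\R\mathbf P^4$ in the Euclidean case, and to the projective bundle $\cX=\mathbf P(\R\oplus T^*M)$ in the compact case. In the Euclidean case, let $\cS$ be the space of functions that are holomorphic and bounded in some tube around $\R^4$. In the compact case, let $\cS=C^\omega(\cX)$. In both cases $\cS$ contains $C^\omega(\cX)$ and is closed under products and Poisson brackets. We call $A\in\cA$ \emph{classical} if its principal and subprincipal symbols belong to $\cS$. By (\ref{rules}), this property is preserved by products and by $h^{-1}[Z,\cdot]$ when $Z$ is tame and classical.

\begin{lemma}\label{quant}
Every real $a\in\cS$ is the principal symbol of a classical selfadjoint operator $\Op(a)\in\cA$. If $a\in C^\omega(\cX)$, then $\Op(a)$ can be chosen tame.
\end{lemma}

\begin{proof}
On $\R^2$ the Weyl quantization gives the first statement, so it suffices to treat $a\in C^\omega(\cX)$. Put $X_0=1$, $\mathcal L=\sum_0^nX_j^2$, and $Z_{ij}=X_i\mathcal L^{-1}X_j$. Let $H^1$ be the space with squared norm $(\mathcal Lu|u)$. The inversion rule, applied to $\mathcal L:H^1\to(H^1)^*$, shows that $Z_{ij}\in\cA$. The matrix $(Z_{ij})$ is an orthogonal projection, so $\|Z_{ij}\|\leq1$. With $A_k=[X_k,A]$ we have
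\[
[Z_{ij},A]=A_iZ_{0j}+Z_{i0}A_j-\sum_k\bigl(Z_{ik}A_kZ_{0j}+Z_{i0}A_kZ_{kj}\bigr),
\]
and hence $Z_{ij}$ is tame.

Let $\ell=(1,\ell_1,\dots,\ell_n)$ be the principal symbols of the $X_j$. The principal symbol of $Z_{ij}$ is $\ell_i\ell_j/|\ell|^2$. Its subprincipal symbol is a polynomial, of degree at most $2k$, divided by $|\ell|^{2k}$, for some $k$. Both are analytic on $\cX$.

List the operators $\frac12(Z_{ij}+Z_{ji})$, together with the $\iota_l$ in the compact case, as $Z_1,\dots,Z_d$. Their principal symbols embed $\cX$ in $[-1,1]^d$, by the Veronese map. By Proposition~\ref{cartan}(a), $a$ extends to a real analytic function on $\R^d$. Define $\Op(a)$ as the selfadjoint part of
\[
(2\pi i)^{-d}\oint\!\cdots\!\oint a(\zeta)(\zeta_1-Z_1)^{-1}\cdots(\zeta_d-Z_d)^{-1}\,d\zeta ,
\]
with fixed contours close to $[-1,1]$. The resolvents belong to $\cA$ uniformly. They are tame, since $[(\zeta-Z)^{-1},A]=(\zeta-Z)^{-1}[Z,A](\zeta-Z)^{-1}$. Tameness passes to products, integrals and adjoints. The assertions about the symbols follow from (\ref{rules}) and Cauchy's formula.
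\end{proof}

We now reduce the problem. Subtracting $i\eps F_0$, we may take $F_0=0$. The symbol $p$ has constant sign near infinity, so $1+\beta p$ is globally elliptic for some small real $\beta\neq0$. Replace $P_\eps$ by $P=\varphi(P_\eps)$, where $\varphi(z)=z/(1+\beta z)$. This maps eigenvalues by $\varphi$ and preserves multiplicities. The symbols $p$ and $q$ become $\varphi(p)$ and $\varphi'(p)q$, so (H1)--(H3) are unchanged. Since $\varphi(z)=z+\cO(z^2)$, both theorems follow from the corresponding ones for $P$, after enlarging $C$ and composing $P_j^{(\infty)}$ with $\varphi^{-1}$.

The inversion rule and the resolvent identity show that, in the new notation,
\begin{equation}\label{reduced}
P=P_0+i\eps Q,\qquad P_0,\,Q\in\cA,\qquad \|Q-\Op(q)\|=\cO(\eps+h).
\end{equation}
Here $P_0$ is selfadjoint and classical, $p,q\in\cS$, and $|p|\geq1/C$ near infinity. Thus the essential spectrum of $P_0$ avoids a fixed neighborhood of $0$. Moreover, if $a\in\cS$ vanishes on $p^{-1}(0)$, then $a/p\in\cS$.

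\section{The global weight and the conjugated operator}

In this section $N\geq2$ is a fixed integer, and we only assume that $h\leq\eps\ll1$. We write $\Lambda_d=\bigcup_j\Lambda_{j,d}$.

\subsection{A weight with simple poles}

\begin{prop}\label{weight}
There are real $w,b\in C^\omega(\cX)$, with $|w|\leq1/4$ near infinity, such that the following holds with $y=w^2-1$.
\begin{itemize}
\item[\rm(i)] The set $\Sigma=\{p=y=0\}$ is a finite union of regular leaves, on which $dp\wedge dy\neq0$. The quotients $H_pw/y^N$ and $H_pb/y$ are analytic on $p^{-1}(0)$.
\item[\rm(ii)] The function $\gamma_0=q-H_p(b/y)$, which is thus analytic on $p^{-1}(0)$, vanishes there only on $\Lambda_d$. On $\Sigma$ we have $w\gamma_0>0$.
\item[\rm(iii)] Near each $\Lambda_{j,d}$ we have $y\neq0$ and $\gamma_0=\av q(\xi)+\cO(\xi^N)$.
\end{itemize}
\end{prop}

\begin{proof}
We begin with local weights. Near $\Lambda_{j,d}$, the Diophantine condition allows us to solve $p'(\xi)\cdot\partial_xg_{\rm loc}=q-\av q+\cO(\xi^N)$, degree by degree in $\xi$, with $g_{\rm loc}$ analytic.

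Near $\Lambda_{j,r}$, choose the coordinates so that $t:=p'_{\xi_1}$ vanishes at $\xi=0$. Since $d\omega\neq0$, the pair $(p,t)$ is a system of coordinates in $\xi$--space. Averaging first in $x_2$, write $q-\av q=\partial_{x_1}g_1(x_1,\xi)+\partial_{x_2}g_2(x,\xi)$, and put $g_{\rm loc}=g_1/t+g_2/p'_{\xi_2}$. Then
\[
q-H_pg_{\rm loc}=\av q-t\,\partial_{x_1}g_2/p'_{\xi_2}.
\]
This function is analytic, and near the torus it has the sign $\sigma_j$ of $\av q(\Lambda_{j,r})$.

Let $\psi$ be a sum of cutoffs $\psi_j(\xi)\in[0,1]$, equal to $1$ near the tori in (H1) and (H2). Take their supports so small that in $p^{-1}(0)\cap\operatorname{supp}\psi$ the function $q-H_pg_{\rm loc}$ vanishes only on $\Lambda_d$. The leaves in $p^{-1}(0)\cap\operatorname{supp}(1-\psi)$ form a compact subset of $J$. By (H3), each of them has a neighborhood in $J$ on whose leaves some $\av q_{T_0}$ has one sign and stays away from $0$. Since $\av q_T=\av{\av q_{T_0}}_T+\cO(T_0/T)$, one large $T$ makes $\av q_T$ nonzero on all these leaves. Put
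\[
g=\psi g_{\rm loc}-\frac{1-\psi}T\int_{-T/2}^{T/2}\!\int_0^tq\circ\exp(sH_p)\,ds\,dt .
\]
Then $q-H_pg=\psi(q-H_pg_{\rm loc})+(1-\psi)\av q_T$. On a leaf where $0<\psi<1$, the two functions being combined have no zeros and the same mean, hence the same sign. So $q-H_pg$ vanishes in $p^{-1}(0)$ only on $\Lambda_d$.

Choose $0\leq\vartheta\in C_0^\infty(\R)$, with very small support, that takes the value $1$ only at $0$ and at one other point. Let it be affine with nonzero slope near these two points. In a neighborhood of $p^{-1}(0)$, set $w=\sigma_j\vartheta(t)$ close to $\Lambda_{j,r}$, $w=0$ elsewhere, and $b=(w^2-1)g$. The pole of $g$ cancels, and we extend $w$ and $b$ to elements of $C_0^\infty(T^*M)$. They are analytic near $\Sigma\cup\Lambda_d$, we have $H_pw=0$ near $p^{-1}(0)$, and (i)--(iii) hold with smoothness in place of analyticity.

By Proposition~\ref{cartan}(b), we can approximate $w$ and $b$ in $C^\infty(\cX)$ by analytic functions, with differences vanishing to order $N+2$ on $\Sigma\cup\Lambda_d$. The divisibility conditions in (i), and property (iii), depend only on these jets. On $p^{-1}(0)$ the new $y$ divided by the old one tends to $1$ in $C^\infty$. Hence $\Sigma$ is unchanged, and the new $\gamma_0$ tends to $q-H_pg$ in $C^\infty(p^{-1}(0))$. By (H1), the limit vanishes simply on $\Lambda_d$, so (ii) holds for a close enough approximation.
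\end{proof}

Extend the two quotients in (i) from $p^{-1}(0)$ to $\cX$ by Proposition~\ref{cartan}(a), and divide the remainders by $p$. We obtain real $c_1,\dots,c_6\in\cS$ with
\begin{equation}\label{division}
H_pw=c_1y^N+c_2p,\qquad H_pb=c_3y+c_4p,\qquad H_py=c_5y^2+c_6p .
\end{equation}
The symbol $\gamma=q-c_3+bc_5\in\cS$ agrees with $\gamma_0$ on $p^{-1}(0)$. Put
\[
W=\Op(w),\quad B=\Op(b),\quad Y=W^2-1,\quad C_j=\Op(c_j),\quad\Gamma=\Op(\gamma),
\]
with $W$ and $B$ tame. By (\ref{ovs}), every $A\in\cA$ satisfies
\begin{equation}\label{nested}
\|\ad_{Z_1}\cdots\ad_{Z_k}A\|\leq C^{k+1}h^kk!,\qquad Z_j\in\{W,B\}.
\end{equation}

\subsection{Analyticity on the scale $\mu$}

Introduce a parameter $\mu$ with $\eps\leq\mu^2\leq1$, and put
\[
\eta=\eps/\mu^2,\qquad R=(Y-i\mu)^{-1}.
\]
Until $\eta$ is fixed in Section 5, all bounds are uniform in $h,\eps,\mu$. Let $\cB$ be the algebra of families of bounded operators that are analytic for the two derivations
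\[
\partial_1=h^{-1}\ad_W,\qquad\partial_2=\mu h^{-1}\ad_B .
\]
By (\ref{nested}), $\cA\subset\cB$. The operator $(Y-i\mu)/\mu$ has derivatives $0$ and $h^{-1}[B,Y]\in\cB$. The inversion rule therefore gives $\mu R\in\cB$, and likewise $\mu R^*\in\cB$.

Since $[Y,\cB]\subset h\cB$ and $h\leq\mu$, the identities
\[
RA=(A-R[Y,A])R,\qquad AR=R(A+[Y,A]R)
\]
show that $\cI:=\cB\,\mu R=\mu R\,\cB$ is a two-sided ideal. Its powers are $\cI^k=\cB(\mu R)^k=(\mu R)^k\cB$. It contains $\mu=(Y-i\mu)\mu R$ and $\mu R^*=(1-2i\mu R^*)\mu R$.

The next lemma transfers the ordinary symbol calculus to $\cB$.

\begin{lemma}\label{interp}
If $A\in\cA$ and $\|A\|=\cO(\kappa^2)$, where $0<\kappa\leq1$, then $A\in\kappa\cB$. If $A$ is classical and its principal symbol vanishes, then $A\in h\cB$.
\end{lemma}

\begin{proof}
Given $Z_1,\dots,Z_k\in\{W,B\}$, let
\[
F(t)=e^{t_1\ad_{Z_1}/h}\cdots e^{t_k\ad_{Z_k}/h}A,\qquad t\in\mathbf C^k,\quad |t|=\textstyle\sum|t_j| .
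\]
By (\ref{nested}) and Taylor's series, $\|F(t)\|\leq C$ for $|t|\leq4c$, with $c$ and $C$ independent of $k$. For imaginary $t$ the conjugations are unitary, so $\|F(t)\|=\|A\|$.

For $|t|\leq c$, apply the two constants theorem to $\zeta\mapsto F(i\Im t+\zeta\Re t)$ in the half-disc $|\zeta|\leq3$, $\Re\zeta\geq0$. The diameter has harmonic measure greater than $1/2$ at $\zeta=1$, so $\|F(t)\|\leq C\kappa$. Cauchy's inequalities now give $\|\partial_{t_1}\cdots\partial_{t_k}F(0)\|\leq C\kappa(k/c)^k$, which proves the first statement.

For the second, let $a_1$ be the subprincipal symbol, and extend $\Op$ to $a_1$ by treating its real and imaginary parts separately. Then $A-h\Op(a_1)\in\cA$ has norm $\cO(h^2)$, and the first statement applies.
\end{proof}

Write $\dot A=\frac ih[P_0,A]$. The lemma turns (\ref{division}) into
\begin{equation}\label{dots}
\begin{gathered}
\dot W\in C_1Y^N+C_2P_0+h\cB,\qquad \dot B\in C_3Y+C_4P_0+h\cB,\\
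\dot Y\in YC_5Y+C_6P_0+h\cB .
\end{gathered}
\end{equation}
We have $YR=1+i\mu R$ and $h\leq\mu^2$. Inserting (\ref{dots}) in $P_0R=RP_0+ihR\dot YR$ thus gives $(1-ihRC_6)P_0R\in RP_0+h\cB$. Since $h/\mu\leq h^{1/2}$, the factor on the left is invertible in $\cB$, and
\begin{equation}\label{PR}
P_0R\in\cB RP_0+h\cB .
\end{equation}

\subsection{The conjugation}

Define the bounded selfadjoint operator $G$ and the derivation $\cD$ by
\[
G=\tfrac12\bigl(B\,\Re R+(\Re R)B\bigr),\qquad \Re R=Y(Y^2+\mu^2)^{-1},\qquad \cD A=\frac\eps h[A,G].
\]
The operator
\[
\wP=e^{-\eps G/h}Pe^{\eps G/h}=e^{\cD}P
\]
has the same eigenvalues as $P$, with the same multiplicities.

\begin{prop}\label{conj}
If $\eta$ is small enough, then
\begin{equation}\label{structure}
\wP=P_0+i\eps\Gamma+\eps A_1+\eta A_2P_0,\qquad A_1,A_2\in\cI,
\end{equation}
and for every $k\geq1$,
\begin{equation}\label{taylor}
\wP-\sum_{n<k}\frac{\cD^nP}{n!}\in\cI^k .
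\end{equation}
Moreover, for real $\tau$ in a fixed neighborhood of $0$,
\begin{equation}\label{CT}
\|(e^{\tau W/h}\wP e^{-\tau W/h}-\wP)u\|\leq C|\tau|\bigl(\eps\|u\|+\|P_0u\|+\|Y^Nu\|\bigr).
\end{equation}
\end{prop}

\begin{proof}
We have
\[
\frac\eps h[A,B]=-\eta\mu\,\partial_2A,\qquad
\frac\eps h[A,R]=\eta\,\mu R\bigl(W\partial_1A+(\partial_1A)W\bigr)\mu R,
\]
and similarly for $R^*$. Thus $\cD$ has size $\cO(\eta)$ and maps $\cB$ into $\cI$. By (\ref{ovs}), for any given $A\in\cB$ and for $\eta$ small, the operators $A(t)=e^{t\cD}A$, $0\leq t\leq1$, belong to $\cB$ uniformly. Also
\begin{equation}\label{At}
A(t)-A=\cD\int_0^tA(t')\,dt'\in\cI .
\end{equation}
We shall apply this to finitely many $A$ only.

Since $\partial_1Y=0$ and $\partial_2Y\in\mu\cB$, we have $\cD Y\in\mu\cI$. Hence $\cD(\mu R)=-\mu R(\cD Y)R\in\cI^2$, and so $\cD\cI^k\subset\cI^{k+1}$. The remainder in (\ref{taylor}) is an integral of $\cD^kP(t)$, which proves (\ref{taylor}).

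Next we compute $\dot G$ modulo $\mathcal N=\cI+\mu^{-2}\cI P_0$. This space is stable under left multiplication by $\cB$. It is stable under right multiplication by $B$, because $[P_0,B]\in h\cB$. From (\ref{dots}), (\ref{PR}), and $[Y,C_3]\in h\cB$, we get modulo $\mathcal N$
\[
\dot R=-R\dot YR\equiv-C_5,\qquad \dot BR\equiv C_3,\qquad R\dot B\equiv C_3 .
\]
The same holds with $R^*$ in place of $R$. Hence $\dot G\equiv C_3-BC_5$, and
\[
\cD P_0=-i\eps\dot G=\eps A_3+\eta A_4P_0,\qquad A_3\in-i(C_3-BC_5)+\cI,\quad A_4\in\cI .
\]
Applying the automorphism $e^{t\cD}$ gives the linear equation
\[
\frac d{dt}P_0(t)=\eps A_3(t)+\eta A_4(t)P_0(t).
\]
Solving it in a Banach algebra with norm $\|\cdot\|_s$, we see that $P_0(t)\in\eps\cB+\cB P_0$. Insert this in the right hand side, use (\ref{At}), and integrate. The result is
\[
P_0(1)\in P_0-i\eps(C_3-BC_5)+\eps\cI+\eta\cI P_0 .
\]
Furthermore $Q(1)\in Q+\cI$. The operator $Q-C_3+BC_5-\Gamma\in\cA$ has norm $\cO(\eps)$, so it lies in $\sqrt\eps\,\cB\subset\cI$ by Lemma~\ref{interp}. This proves (\ref{structure}).

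Finally, write $A^\tau=e^{\tau\partial_1}A$. For $A\in\cB$ we have $A^\tau-A=\cO(\tau)$, and $Y^\tau=Y$. Since $\partial_1P_0=i\dot W$, (\ref{dots}) gives
\[
\Bigl\|\frac d{d\tau}P_0^\tau u\Bigr\|\leq C\bigl(\|Y^Nu\|+\|P_0^\tau u\|+h\|u\|\bigr).
\]
Gronwall's lemma yields (\ref{CT}) for $P_0$. It then holds for $\wP\in\cB P_0+\eps\cB$.
\end{proof}

For small $\eta$ the operator $1+\eta A_2$ has an inverse of norm at most $2$. Hence, if $A=\cO(\eps)$, then $\wP+A=(1+\eta A_2)(P_0+\cO(\eps))$ is Fredholm of index $0$, and
\begin{equation}\label{P0}
\|P_0u\|\leq2\|(\wP+A)u\|+C\eps\|u\| .
\end{equation}

\section{Reference operators and the tunnel effect}

We now assume that $h\leq\eps\leq h^{2/3+\delta}$, and we fix
\[
N\geq2/\delta,\qquad\rho=h^\delta,\qquad\nu=\eps^{3/2}/h^2 .
\]
The letter $\sigma$ denotes either of the signs $\pm1$.

\subsection{Absorbing terms}

\begin{prop}\label{diss}
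There are $c_0,C_0,\lambda>0$ such that the following holds when $\eta$ is small and fixed and $h$ is small. Let $v:\R\to[0,2C_0]$ be a Borel function with $v(t)\geq C_0$ whenever $|t-\sigma|\leq\lambda\mu$ or $|t-\sigma|>\rho$. Then $\wP+i\sigma\eps v(W)-z$ is invertible for $|z|\leq c_0\eps$, and
\[
\eps\|u\|+\|P_0u\|\leq C\|(\wP+i\sigma\eps v(W)-z)u\| .
\]
\end{prop}

\begin{proof}
By Proposition~\ref{weight}(ii) and ellipticity at infinity, there are $c_0,C>0$ with
\[
\sigma\gamma+C\bigl(p^2+(w-\sigma)^2\bigr)\geq5c_0\quad\text{on }T^*M .
\]
Since $A_1\in\cI$, we have $|(A_1u|u)|\leq c_0\|u\|^2+C\|\mu Ru\|^2$. The sharp G\aa rding inequality therefore gives
\[
\sigma\Im((i\Gamma+A_1)u|u)+C\|P_0u\|^2+(\phi(W)u|u)\geq3c_0\|u\|^2,
\]
where
\[
\phi(t)=C(t-\sigma)^2+\frac{C\mu^2}{(t^2-1)^2+\mu^2}.
\]
Let $C_0$ be a bound for $\phi$ on the spectrum of $W$. For $\lambda\mu<|t-\sigma|\leq\rho$ we have $\phi(t)\leq C(\rho^2+\lambda^{-2})\leq c_0$, if $\lambda$ is large. Thus $\phi(W)\leq c_0+v(W)$.

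Let $f=(\wP+i\sigma\eps v(W)-z)u$. Taking $\sigma\Im(f|u)$ and using (\ref{structure}), we find
\[
c_0\eps\|u\|^2\leq\|f\|\,\|u\|+C\eps\|P_0u\|^2+C\eta\|P_0u\|\,\|u\| .
\]
All constants so far are independent of $\eta$. Insert (\ref{P0}) and take $\eta$ and $\eps$ small to obtain the estimate. Invertibility follows because the index is $0$.
\end{proof}

From now on $\eta$ is fixed, so that $\mu\asymp\sqrt\eps\ll\rho$. Put
\[
K_\sigma=i\sigma\eps C_0\,1_{|W-\sigma|\leq\lambda\mu},\qquad V_\sigma=i\sigma\eps C_0\,1_{|W-\sigma|>\rho},
\]
and define the reference operators
\[
P_d=\wP+K_++K_-,\qquad P_\sigma=\wP+K_\sigma+V_\sigma .
\]
The range $\mathcal H_\sigma$ of $K_\sigma$ is finite dimensional, since $|w|\leq1/4$ near infinity.

Let $\Omega_\sigma$ be the union of the discs $|z+i\sigma\eps t|<c_0\eps$ for $0\leq t\leq C_0$. Adding the constant $t$ to $v$, we see that Proposition~\ref{diss} applies to $P_\sigma-z$ for all $z\in\Omega_\sigma$. It applies also to $P_\sigma-K_\sigma-z_\sigma$, where $z_\sigma=-i\sigma\eps C_0$.

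\subsection{An exponentially weighted estimate}

\begin{prop}\label{tunnel}
There is $c>0$ such that for $|z|\leq c_0\eps$,
\[
\bigl\|1_{|W-\sigma|\leq\rho/2}\,(P_\sigma-z)^{-1}\,1_{|W-\sigma|>\rho}\bigr\|\leq e^{-c\rho/h}.
\]
\end{prop}

\begin{proof}
Let $\Phi=1/\cosh(\tau(W-\sigma)/h)$, with $\tau>0$ small and fixed. Expanding $\Phi^{-1}$ gives
\[
\Phi\wP\Phi^{-1}=\sum_\pm\theta_\pm\,e^{\mp\tau W/h}\wP e^{\pm\tau W/h},\qquad\theta_\pm=\tfrac12\Phi e^{\pm\tau(W-\sigma)/h}.
\]
Here $\theta_\pm\geq0$ and $\theta_++\theta_-=1$, so $\Phi\wP\Phi^{-1}-\wP$ obeys the bound (\ref{CT}).

Let $(P_\sigma-z)u=f$. Since $\Phi$ commutes with $K_\sigma$ and $V_\sigma$, Proposition~\ref{diss} applied to $\Phi u$ gives, for $\tau$ small,
\[
\eps\|\Phi u\|\leq C\|\Phi f\|+C\|Y^N\Phi u\| .
\]
Splitting the spectrum of $W$ at $|W-\sigma|=\rho$, we get
\[
\|Y^N\Phi u\|\leq C\rho^N\|\Phi u\|+Ce^{-\tau\rho/h}\|u\| .
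\]
The first term is absorbed, because $\rho^N\leq h^2\ll\eps$. If $f=1_{|W-\sigma|>\rho}f$, it follows that $\|\Phi u\|\leq C\eps^{-2}e^{-\tau\rho/h}\|f\|$. It remains to note that $\Phi\geq e^{-\tau\rho/2h}$ where $|W-\sigma|\leq\rho/2$.
\end{proof}

The operator $P_\sigma-P_d=V_\sigma-K_{-\sigma}$ has its range in the subspace $|W-\sigma|>\rho$. Hence, for $|z|\leq c_0\eps$,
\begin{equation}\label{compare}
1_{|W-\sigma|\leq\rho/2}\bigl(1-(P_\sigma-z)^{-1}(P_d-z)\bigr)=\cO(e^{-c\rho/h}).
\end{equation}
Outside the two subspaces $|W\mp1|\leq\rho/2$, the operator $\mu R$ is $\cO(\mu/\rho)$. Moreover $\mu/\rho\leq C\eps^{1/2-3\delta/2}\leq C\eps^\delta$. Thus (\ref{compare}) implies
\begin{equation}\label{muR}
\eps\|\mu Ru\|\leq C\|(P_d-z)u\|+C\eps^{1+\delta}\|u\| .
\end{equation}

\subsection{Counting in the rational region}

\begin{lemma}\label{dim}
For each $\theta>0$ and $\eps$ small, there is a subspace of dimension $\cO_\theta(\nu)$ that comes within $\theta$ of every $v$ with $\|v\|+\mu^{-1}\|Yv\|+\eps^{-1}\|P_0v\|\leq1$.
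\end{lemma}

\begin{proof}
Use (\ref{nT}) with $\mathcal T=\Sigma$. The symbol of $n_\Sigma^2$ is at most $C(p^2+y^2)$, and $h\leq\mu^2$. The sharp G\aa rding inequality thus gives $n_\Sigma(v)\leq C\mu$. In particular, $v=\sum U_j^*U_jv+\cO(\mu)$ and $\|\,|hD|U_jv\|\leq C\mu$. Egorov's theorem gives $\|p(hD)U_jv\|\leq C\eps$.

Hence, for any large $C'$, the function $U_jv$ is within $C/C'$ of the span of the exponentials with $|\xi|\leq C'\mu$ and $|p(\xi)|\leq C'\eps$. Since $p'(0)\neq0$ and $h\leq\eps$, there are $\cO((\mu/h)(\eps/h))=\cO(\nu)$ of these.
\end{proof}

For $z\in\Omega_\sigma$, let $M_\sigma(z)=\cO(1)$ be the restriction of $K_\sigma(P_\sigma-z)^{-1}$ to $\mathcal H_\sigma$.

\begin{prop}\label{count}
The function $\det(1-M_\sigma(z))$ has $\cO(\nu)$ zeros in $|z|\leq c_0\eps/2$. Let $N_0\geq2$ be fixed. If $|z|\leq c_0\eps/3$ and $z$ is at distance at least $h^{N_0}$ from these zeros, then
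\[
\|(1-M_\sigma(z))^{-1}\|\leq\exp\bigl(\cO(\nu)\log(1/h)\bigr).
\]
\end{prop}

\begin{proof}
For a unit vector $f\in\mathcal H_\sigma$, let $v=\eps\mu R(P_\sigma-z)^{-1}f$. By Proposition~\ref{diss} and (\ref{PR}), a fixed multiple of $v$ satisfies the hypothesis of Lemma~\ref{dim}. Now $M_\sigma(z)f$ is the image of $v$ under $K_\sigma(Y-i\mu)/(\eps\mu)$, which is $\cO(1)$ and independent of $z$. There is therefore an orthogonal projection $\Pi$ in $\mathcal H_\sigma$, of rank $\cO(\nu)$ and independent of $z$, with $\|(1-\Pi)M_\sigma\|\leq1/2$.

With $A=1-(1-\Pi)M_\sigma$ we have $1-M_\sigma=(1-\Pi M_\sigma A^{-1})A$. The holomorphic function $D=\det(1-\Pi M_\sigma A^{-1})$ has the same zeros as $\det(1-M_\sigma)$. All singular values of $1-\Pi M_\sigma A^{-1}$ are $\cO(1)$, and all but $\cO(\nu)$ of them equal $1$. Hence
\[
|D|\leq e^{C\nu},\qquad\|(1-M_\sigma)^{-1}\|\leq e^{C\nu}/|D| .
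\]
At $z=z_\sigma$, the inverse of $1-M_\sigma$ is the restriction of $1+K_\sigma(P_\sigma-K_\sigma-z_\sigma)^{-1}=\cO(1)$. It follows that $|D(z_\sigma)|\geq e^{-C\nu}$.

The domain $\Omega_\sigma/\eps$ is connected and independent of the parameters. Jensen's formula gives $\cO(\nu)$ zeros in each of its compact subsets. After dividing out the zeros, Harnack's inequality gives $\log|D(z)|\geq-C\nu\log(1/t)$ on such a subset, at distance at least $t\eps$ from the zeros, for $0<t\leq1/2$. Take $t=h^{N_0}/\eps$.
\end{proof}

\section{The Diophantine region and spectral asymptotics for $P_\eps$}

In this section $z$ varies in the window
\[
\cW=\{|z|\leq c_0\eps/3,\ |\Im z|\leq\eps^{1+\delta}\}.
\]
For $C$ large, $\frac12\cW$ contains the rectangle of Theorem~\ref{main} with $F_0=0$. We write $n=n_{\Lambda_d}$ for the norm (\ref{nT}), and we put $r=h^{\delta/2}$. Then $\eps^\delta\ll r$ and $r^N\leq h$.

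\subsection{Localization to the Diophantine tori}

\begin{prop}\label{global}
For $z\in\cW$ we have $\eps\,n(u)\leq C\|(P_d-z)u\|+C\eps^{1+\delta}\|u\|$.
\end{prop}

\begin{proof}
Let $F=\|(P_d-z)u\|+\eps^{1+\delta}\|u\|$ and $f=(P_0-\Re z+i\eps\Gamma)u$. By (\ref{structure}),
\[
\wP-z\in(1+\eta A_2)(P_0+i\eps\Gamma-z)+\eps\cI .
\]
Also $\|K_\sigma u\|\leq C\eps\|\mu Ru\|$. Thus (\ref{muR}) gives $\|f\|\leq CF$, and then $\|P_0u\|\leq CF+C\eps\|u\|$.

On $p^{-1}(0)$ define $\varsigma=\psi\av q+(1-\psi)\operatorname{sgn}\gamma$, where $\psi(\xi)$ is a cutoff to a small neighborhood of $\Lambda_d$. This function is smooth and flow invariant, and it vanishes on $\Lambda_d$. By (H1) and Proposition~\ref{weight}, $\varsigma\gamma\geq d^2/C$ on $p^{-1}(0)$, where $d=\min(1,\operatorname{dist}(\cdot,\Lambda_d))$. Extend $\varsigma$ to a real element of $C_0^\infty(T^*M)$. Then
\[
|\varsigma|\leq Cd,\qquad\varsigma\gamma+Cp^2\geq d^2/C,
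\]
and $H_p\varsigma$ is a smooth multiple of $p$.

Let $\Xi\in\Psi$ be a selfadjoint quantization of $\varsigma$. We get $[\Xi,P_0]=\cO(h)P_0+\cO(h^2)$. The sharp G\aa rding inequality gives
\[
\|\Xi u\|\leq Cn(u)+Ch^{1/2}\|u\|,\qquad
n(u)^2\leq C\Re(\Gamma u|\Xi u)+C\|P_0u\|^2+Ch\|u\|^2 .
\]
Now $\eps\Re(\Gamma u|\Xi u)=\Im(f|\Xi u)-\frac1{2i}([\Xi,P_0]u|u)$. Using $h\leq\eps\leq\eps^{2\delta}$, we obtain
\[
\eps^2n(u)^2\leq C\eps\|f\|\,\|\Xi u\|+C\eps h\|P_0u\|\,\|u\|+C\eps^2\|P_0u\|^2+C\eps^2h\|u\|^2\leq CF\eps\,n(u)+CF^2 .
\]
The proposition follows.
\end{proof}

\subsection{The Birkhoff normal form and the spectrum of $P_d$}

We first check that $P_d$ is an ordinary pseudodifferential operator near $\Lambda_d$. Let $\chi\in\Psi$ be microlocalized there, so that $Y$ is elliptic on its wave front set. Then $(\mu R)^k\chi$ and $\chi(\mu R)^k$ are $\cO(\mu^k)$ for every $k$, and $\mu=\cO(h^{1/3})$. Consequently $K_\sigma$ is negligible near $\Lambda_d$, and so is the remainder in (\ref{taylor}) when $k$ is large.

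In each term $\cD^nP$, the factor $(Y^2+\eps/\eta)^{-1}$ is polynomially bounded. Near $\Lambda_d$ it may therefore be replaced by a parametrix, whose symbol is smooth in $\eps$. Thus $U_j$ conjugates $P_d$, microlocally near $\Lambda_{j,d}$, to an operator on $L^2_\theta(\T^2)$ with Weyl symbol
\[
a\sim\sum\eps^kh^la_{kl}(x,\xi),\qquad a_{00}=p(\xi),\quad a_{10}=i\gamma_0,\quad a_{0l}\text{ real}.
\]

Consider $a$ as a formal series in $(\xi,\eps,h)$ with coefficients in $C^\infty(\T^2)$, graded by total degree. Let $\mathcal J$ be the ideal generated by $h$, $\eps^2$, and the $\eps\xi^\alpha$ with $|\alpha|=N$. By Proposition~\ref{weight}(iii),
\begin{equation}\label{cong}
a\equiv p(\xi)+i\eps\av q(\xi)\pmod{\mathcal J}.
\end{equation}
Suppose that the terms of $a$ of degree less than $k$ are independent of $x$, and let $a_k$ be the term of degree $k$. By (H1) we can solve
\[
p'(0)\cdot\partial_x\phi_k=\av{a_k}-a_k,\qquad\av{\phi_k}=0,
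\]
and the solution $\phi_k$ belongs to $\mathcal J$.

Replace $a$ by its formal conjugate $e^{-i\phi_k/h}\#a\#e^{i\phi_k/h}$. The Lie series makes sense: each bracket raises the degree when $k\geq2$, and brings a factor $h$ when $k=1$, since $\phi_1$ is $h$ times a function of $x$. The conjugation replaces $a_k$ by $\av{a_k}$ and leaves lower degrees alone. Modulo $(\eps,h)^2$ it adds $H_p\phi_k$, which lies in $\mathcal J$ and has mean zero. Hence it preserves (\ref{cong}) and the mean of $a$ modulo $(\eps,h)^2$. It also preserves reality at $\eps=0$.

In the limit we obtain a series independent of $x$. Since $\av{\gamma_0}=\av q$, Borel's lemma realizes this series as a function $P_j^{(\infty)}$ of the form stated in Theorem~\ref{main}. We write $\lambda(j,k)=P_j^{(\infty)}(\xi(j,k),\eps;h)$. By (H1), $\lambda(j,k)\in\cW$ implies $|\xi(j,k)|\leq C\eps^\delta\ll r$.

To quantize the construction, take a cutoff $\chi$ equal to $1$ for $|\xi|\leq2$. Since $\eps^2\leq h$ and $r^N\leq h$, the symbols $h^{-1}\phi_k\chi(\xi/r)$ belong to the class defined by $\partial_x^\alpha\partial_\xi^\beta=\cO(r^{-|\beta|})$. Let $\widehat\phi_k$ be their Weyl quantizations, and put
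\[
T_j=e^{i\widehat\phi_1}\cdots e^{i\widehat\phi_K},
\]
with $K$ large and fixed. The operators $T_j^{\pm1}$ are $\cO(1)$ and pseudolocal, and $[hD,T_j^{\pm1}]=\cO(h)$. In this class each commutator gains $h/r$, so conjugation by $T_j$ is given asymptotically by the Lie series. For $|\xi|\leq2r$ it agrees with the formal computation. There the conjugated symbol is $P_j^{(\infty)}+\cO(r^K)$, with the corresponding bounds on derivatives.

\begin{prop}\label{Pd}
Fix $N_0\geq2$. If $z\in\cW$ is at distance at least $h^{N_0}$ from all the $\lambda(j,k)$, then $\|(P_d-z)^{-1}\|\leq Ch^{-N_0}$. An open subset of $\cW$, bounded by piecewise smooth curves consisting of such points, contains as many eigenvalues of $P_d$ as points $\lambda(j,k)$.
\end{prop}

\begin{proof}
Let $\pi_j=1_{|hD|\leq r}$ on the $j$-th Floquet space, and let $\mathcal E=\bigoplus_j\operatorname{Ran}\pi_j$. Let $P^{\rm BS}$ be the diagonal operator on $\mathcal E$ with entries $\lambda(j,k)$. Define $\Theta_-:\mathcal E\to L^2$ and $\Theta_+:L^2\to\mathcal E$ by
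\[
\Theta_-(v_j)_j=\sum_jU_j^*T_jv_j,\qquad\Theta_+u=(\pi_jT_j^{-1}U_ju)_j .
\]
Both are $\cO(1)$. After changing $\Theta_-$ by $\cO(h^\infty)$, we have $\Theta_+\Theta_-=1$. The normal form gives
\[
P_d\Theta_-=\Theta_-P^{\rm BS}+\cO(r^K),\qquad\Theta_+P_d=P^{\rm BS}\Theta_++\cO(r^K).
\]
With the projection $\Pi=\Theta_-\Theta_+$, it follows that $P_d=P'+\cO(r^K)$, where
\[
P'=\Theta_-P^{\rm BS}\Theta_++(1-\Pi)P_d(1-\Pi).
\]

If $\Theta_+u=0$, then
\[
r\|T_j^{-1}U_ju\|\leq\|\,|hD|T_j^{-1}U_ju\|\leq Cn(u)+Ch\|u\| .
\]
By (\ref{nT}), this gives $r\|u\|\leq Cn(u)$. Since $\eps^\delta\ll r$, Proposition~\ref{global} shows that $P'-z$ is bounded below by $\eps r/C$ on $\ker\Pi$, if $K$ is large. It has index $0$, so it is invertible on $\ker\Pi$. The proposition therefore holds for $P'$.

Choose $K$ so that $r^K\ll h^{N_0}$. The resolvent bound then holds along the whole segment from $P'$ to $P_d$, and the ranks of the Riesz projections are constant along it.
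\end{proof}

\subsection{End of the proofs}

\noindent{\em Proof of Theorem~\ref{main}:}
Let $\mathcal Z$ be the family consisting of the $\lambda(j,k)$ and of the zeros of $\det(1-M_\pm)$ in $|z|\leq c_0\eps/2$, with multiplicities. It has $\cO(h^{-2})$ elements. Fix $N_0\geq4$, and let $\mathcal U$ be the union of the open discs of radius $h^{N_0}$ centered at these points. The components of $\mathcal U$ have diameter $\cO(h^{N_0-2})$, so those that meet $\frac12\cW$ lie in the interior of $\cW$.

Let $M_d(z)$ be the restriction of $(K_++K_-)(P_d-z)^{-1}$ to $\mathcal H_+\oplus\mathcal H_-$. Take $z\in\cW\setminus\mathcal U$. Multiply (\ref{compare}) on the right by $(P_d-z)^{-1}$, and use Proposition~\ref{tunnel} once more for the off-diagonal blocks. With Proposition~\ref{Pd}, this gives
\[
M_d(z)=M_+(z)\oplus M_-(z)+\cO(h^{-N_0}e^{-c\rho/h}).
\]
The upper bound on $\eps$ implies that
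\[
\nu\log(1/h)\leq h^{3\delta/2-1}\log(1/h)=o(\rho/h).
\]
By Proposition~\ref{count}, every operator on the segment from $1-M_+\oplus M_-$ to $1-M_d$ is therefore invertible at $z$. In particular $\wP-z$ is invertible. Moreover, along the boundary of each component of $\mathcal U$ that meets $\frac12\cW$, the functions $\det(1-M_d)$ and $\det(1-M_+)\det(1-M_-)$ have the same winding number.

By the Weinstein--Aronszajn formula~\cite[IV.6]{Ka}, the first winding number is the number of eigenvalues of $\wP$ in the component minus that of $P_d$. The second is the number of zeros of $\det(1-M_\pm)$ in it. In view of Proposition~\ref{Pd}, the component contains exactly as many eigenvalues of $P$ as points of $\mathcal Z$.

The family $\mathcal Z$ does not depend on $N_0$, so we may let $N_0\to\infty$ slowly as $h\to0$. In each component that meets $\frac12\cW$, match the eigenvalues with the points of $\mathcal Z$. Matched points then differ by $\cO(h^\infty)$. Let $z(j,k)$ be the eigenvalue matched with $\lambda(j,k)$ if there is one. Otherwise put $z(j,k)=\lambda(j,k)$, which lies outside $\frac12\cW$. The remaining eigenvalues in $\frac12\cW$ are matched with zeros of $\det(1-M_\pm)$, and there are $\cO(\nu)$ of these. \hfill$\Box$

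\medskip
\noindent{\em Proof of Theorem~\ref{second}:}
Take $N=2$. When $L=0$, the function $\gamma$ has a constant sign $\sigma$ on the connected set $p^{-1}(0)$. All the $\sigma_j$ equal $\sigma$, and we can arrange that $\sigma w\geq-1/4$. Now $\sigma\gamma+Cp^2\geq5c_0$. In the proof of Proposition~\ref{diss} we may thus drop the term $(t-\sigma)^2$ from $\phi$. The resulting $\phi$ is $\cO(\lambda^{-2})$ on the part of the spectrum of $W$ where $|t-\sigma|>\lambda\mu$.

The proposition then holds for $h\leq\eps\leq\eps_0$ with no condition involving $\rho$, and we may take $P_\sigma=\wP+K_\sigma$. The count of zeros in Proposition~\ref{count} goes through unchanged. These zeros are now exactly the eigenvalues of $\wP$. \hfill$\Box$

\appendix
\section{Analytic approximation with prescribed jets}

Cartan's theorems A and B hold on $\R^n$ and on its closed real analytic submanifolds~\cite{Ca}. They state that a coherent analytic sheaf is generated at each point by its global sections, and that its first cohomology group vanishes. The following consequences are classical.

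\begin{prop}\label{cartan}
{\rm(a)} An analytic function on a compact analytic submanifold of $\R^n$ extends analytically to $\R^n$.

{\rm(b)} Let $\mathcal T\subset\cX\subset\R^n$ be compact analytic submanifolds, let $k\geq1$, and let $a\in C^\infty(\cX)$ be analytic near $\mathcal T$. Then $a$ is a limit in $C^\infty(\cX)$ of analytic functions $\tilde a$ such that $\tilde a-a$ vanishes to order $k$ on $\mathcal T$.
\end{prop}

\begin{proof}
Part (a) is theorem B for the ideal sheaf of the submanifold.

For (b), let $\mathcal F$ be the coherent sheaf of analytic functions on $\cX$ that vanish to order $k$ on $\mathcal T$. Theorem B gives $a_0\in C^\omega(\cX)$ such that $a-a_0$ is a section of $\mathcal F$ near $\mathcal T$. Theorem A and compactness give global generators $f_1,\dots,f_l$ of $\mathcal F$. They have no common zero outside $\mathcal T$. A partition of unity therefore yields $a-a_0=\sum\theta_if_i$ with smooth $\theta_i$. Approximate the $\theta_i$ in $C^\infty(\cX)$ by polynomials.
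\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} V. Arnaiz and G. Rivi\`ere, {\it Semiclassical asymptotics for nonselfadjoint harmonic oscillators}, Pure Appl. Anal. {\bf 2} (2020), 427--445.

\bibitem{BGP} D. Bambusi, S. Graffi, and T. Paul, {\it Normal forms and quantization formulae}, Comm. Math. Phys. {\bf 207} (1999), 173--195.

\bibitem{CM} R. A. H. M. Cabral and S. T. Melo, {\it Operators with analytic orbit for the torus action}, arXiv:1610.06439.

\bibitem{Ca} H. Cartan, {\it Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes}, Bull. Soc. Math. France {\bf 85} (1957), 77--99.

\bibitem{CdV} Y. Colin de Verdi\`ere, {\it Quasi-modes sur les vari\'et\'es riemanniennes}, Invent. Math. {\bf 43} (1977), 15--52.

\bibitem{CT} J.-M. Combes and L. Thomas, {\it Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. {\bf 34} (1973), 251--270.

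\bibitem{DiSj} M. Dimassi and J. Sj\"ostrand, {\it Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem{Gr} H. Grauert, {\it On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. {\bf 68} (1958), 460--472.

\bibitem{HiSj04} M. Hitrik and J. Sj\"ostrand, {\it Non-selfadjoint perturbations of selfadjoint operators in 2 dimensions I}, Ann. Henri Poincar\'e {\bf 5} (2004), 1--73.

\bibitem{HiSj08} M. Hitrik and J. Sj\"ostrand, {\it Rational invariant tori, phase space tunneling, and spectra for non-selfadjoint operators in dimension 2}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 41} (2008), 513--573. Theorem numbers refer to the preprint arXiv:math/0703394.

\bibitem{HiSj12} M. Hitrik and J. Sj\"ostrand, {\it Diophantine tori and Weyl laws for non-selfadjoint operators in dimension two}, Comm. Math. Phys. {\bf 314} (2012), 373--417.

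\bibitem{HiSj18} M. Hitrik and J. Sj\"ostrand, {\it Rational invariant tori and band edge spectra for non-selfadjoint operators}, J. Eur. Math. Soc. {\bf 20} (2018), 391--457.

\bibitem{HiSjVu} M. Hitrik, J. Sj\"ostrand, and S. V\~u Ng\d{o}c, {\it Diophantine tori and spectral asymptotics for non-selfadjoint operators}, Amer. J. Math. {\bf 129} (2007), 105--182.

\bibitem{Ka} T. Kato, {\it Perturbation theory for linear operators}, second edition, Springer, 1976.

\bibitem{Ma} A. S. Markus, {\it Introduction to the spectral theory of polynomial operator pencils}, American Mathematical Society, 1988.

\bibitem{Ne} E. Nelson, {\it Analytic vectors}, Ann. of Math. {\bf 70} (1959), 572--615.

\bibitem{Ov} L. V. Ovsyannikov, {\it A singular operator in a scale of Banach spaces}, Soviet Math. Dokl. {\bf 6} (1965), 1025--1028.

\bibitem{Sj00} J. Sj\"ostrand, {\it Asymptotic distribution of eigenfrequencies for damped wave equations}, Publ. Res. Inst. Math. Sci. {\bf 36} (2000), 573--611.

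\bibitem{Zw} M. Zworski, {\it Semiclassical analysis}, American Mathematical Society, 2012.

\end{thebibliography}
\end{document}
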